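\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}

\title{Weierstrass Semigroups and Weierstrass Points of the GGS Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $n\ge5$, the Weierstrass semigroups of the Garcia--G\"uneri--Stichtenoth (GGS) maximal curve over $\F_{q^{2n}}$ were known only at its $\F_{q^2}$-rational points. For $q=2$ and all such $n$, we determine the semigroup at every remaining point. For arbitrary $q$, we determine at every remaining point all non-gaps up to $(q-1)q^n$ and all gaps from about $(q^2-q-1)q^n$ on, and in particular the multiplicity and the conductor. It follows that the Weierstrass points of the curve coincide with its rational points if and only if $q=2$.
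\end{abstract}

\maketitle

\section{Introduction}

The Weierstrass semigroup $H(P)$ at a point $P$ of an algebraic curve consists of the pole orders of the functions that are regular outside $P$. Over a finite field, it determines the order bound for the one-point AG codes defined at $P$. All but finitely many points of a curve have the same semigroup, and the exceptions are called Weierstrass points. On a maximal curve, that is, a curve attaining the Hasse--Weil upper bound, one would like to know all the semigroups and how the Weierstrass points are related to the rational points.

For the Giulietti--Korchm\'aros (GK) curve \cite{GK}, both questions were answered by Beelen and Montanucci \cite{BM}. Three semigroups occur, and the Weierstrass points are exactly the $\F_{q^6}$-rational points. The GK curve is the case $n=3$ of the family of $\F_{q^{2n}}$-maximal curves $\X_n$ found by Garcia, G\"uneri and Stichtenoth \cite{GGS}. For $n\ge5$, the semigroup at the point at infinity of $\X_n$ was computed in \cite{GOS}, and the one at the other $\F_{q^2}$-rational points in \cite{BMZ}; see also \cite{BBDNR}. This accounts for only $q^3+1$ points. The problem of determining the semigroups at the remaining points is recorded as open in the recent survey \cite{BCGMV}, whose authors also mention work in progress on it.

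In this article we solve the problem for $q=2$ and every odd $n\ge5$ (Theorem~\ref{thm:two}). For general $q$, the gaps at a point are distributed over $q^2-1$ consecutive blocks, and we determine the first $q-1$ and the last $q$ of these at every remaining point (Theorem~\ref{thm:main}). This suffices to show that for $q\ge3$ and $n\ge5$ the curve $\X_n$, unlike the GK curve, has non-rational Weierstrass points. For $q\ge3$ we do not determine the $q^2-2q$ middle blocks, so our solution is incomplete in that case. Proposition~\ref{prop:sporadic} shows that these blocks can depend on the point in a finer way than the others.

As in \cite{BM}, we obtain gaps from products of the function given by the fundamental equation of a maximal curve with other functions vanishing at $P$. For $n\ge5$ we construct these other functions from an explicit polynomial in the coordinate $z$ that approximates the coordinate $y$ at $P$ to unusually high order. This turns the search for functions with prescribed order of vanishing into division with remainder in a polynomial ring.

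\section{Preliminaries}

In this section $\X$ is any maximal curve over $\F_{\ell^2}$. We denote its genus by $g(\X)$ and its Frobenius map over $\F_{\ell^2}$ by $\Phi$. Points, functions and Riemann--Roch spaces are taken over an algebraic closure $\K$ of $\F_{\ell^2}$, and a point is called rational if it is fixed by $\Phi$. Intervals are intervals of integers. We refer to \cite{S} for the basic theory.

Fix a rational point $P_\infty$, put $D:=(\ell+1)P_\infty$, and let $P\neq P_\infty$. By the fundamental equation \cite[Cor.\,1.2]{FGT}, there is a function $h$ with
\[
(h)=\ell P+\Phi(P)-D .
\]
Let $\varepsilon:=1$ if $P$ is rational and $\varepsilon:=0$ otherwise, and put $M:=v_P(h)=\ell+\varepsilon$. Let $W$ be a canonical divisor whose support does not contain $P$. The gaps at $P$ are the numbers $v_P(F)+1$ with $F\in L(W)\setminus\{0\}$.

\begin{definition}
For $j\ge1$, the \emph{$j$-th block} is the interval $[(j-1)M+1,\,jM]$. We write $\Delta_j:=\dim L(jD)-\dim L((j-1)D)$.
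\end{definition}

\begin{lemma}\label{lem:gaps}
The gaps in the $j$-th block are the numbers $(j-1)M+1+v_P(F)$, where $F\in L(W-(j-1)D)$ and $v_P(F)<\ell$. There are $\dim L(W-(j-1)D)-\dim L(W-jD)$ of them, and the block contains $\Delta_j-1+\varepsilon$ non-gaps.
\end{lemma}

\begin{proof}
Since $\Phi(P)\ne P_\infty$, the constant $1$ lies in $L(jD)$ but not in $L(jD-\Phi(P))$. By the Riemann--Roch theorem, $L(W-jD+\Phi(P))=L(W-jD)$. Hence
\[
L(W-(j-1)D-\ell P)=h\,L(W-jD+\Phi(P))=h\,L(W-jD).
\]
Dividing by $h$ repeatedly, we can therefore write each nonzero element of $L(W)$ as $h^{j-1}F$ for some $j\ge1$, with $F\in L(W-(j-1)D)$ and $0\le v_P(F)<\ell$. Conversely, every such product lies in $L(W)$. This proves the first claim, and the displayed equality gives the number of gaps. By the Riemann--Roch theorem this number equals $\ell+1-\Delta_j$, which gives the last claim.
\end{proof}

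\begin{lemma}\label{lem:nongaps}
Suppose that $L(jD)$ contains $\Delta_j$ functions whose valuations at $P$ are distinct and less than $\ell$. Let $\Sigma$ be the set of these valuations, and let $F_0$ be the function with the largest one.
\begin{enumerate}
\item If $P$ is rational, the non-gaps in the $j$-th block are the numbers $jM-v$ with $v\in\Sigma$.
\item If $P$ is not rational and $F_0(\Phi(P))\ne0$, they are the numbers $jM-v$ with $v\in\Sigma$, $v\ne\max\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The given functions span a complement of $hL((j-1)D)$ in $L(jD)$. Hence every element of $L(jD)$ of valuation less than $M$ has its valuation in $\Sigma$. If a function $\varphi$ has pole divisor $(jM-v)P$ with $0\le v<M$, then $F:=h^j\varphi$ lies in $L(jD)$ and $v_P(F)=v$. Thus $v\in\Sigma$.

If $P$ is not rational, then $F$ vanishes at $\Phi(P)$. If moreover $v=\max\Sigma$, then $F$ is a nonzero multiple of $F_0$ modulo $hL((j-1)D)$, which forces $F_0(\Phi(P))=0$. So in both cases the non-gaps are among the numbers listed. The count in Lemma~\ref{lem:gaps} shows that all of these occur.
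\end{proof}

\section{Functions on the GGS curve}

Let $q$ be a prime power, let $n\ge5$ be odd, and put $m:=(q^n+1)/(q+1)$. The curve $\X_n$ is defined by
\[
x^q+x=y^{q+1},\qquad z^m=y^{q^2}-y .
\]
By \cite{GGS} it is maximal over $\F_{q^{2n}}$, with $q^{2n+2}-q^{n+3}+q^{n+2}+1$ rational points and
\[
2g(\X_n)-2=(q^2-1)(q^n+1)-q^3-1 .
\]
The functions $x,y,z$ have a single pole $P_\infty$, of order $q^n+1$, $qm$ and $q^3$ respectively. We apply the previous section with $\ell=q^n$. By the Jacobian criterion, $z-z(P)$ is a local parameter at each point $P\neq P_\infty$. We may therefore take $W:=(dz)=(2g(\X_n)-2)P_\infty$.

We will use the integers
\[
Q:=q^{n-3},\qquad e:=\frac{Q-1}{q+1},\qquad \mu:=Q-e,\qquad r:=Q+e,\qquad E:=\frac{q^{n-1}-1}{q+1}.
\]
They satisfy $e\ge1$ and
\begin{equation}\label{eq:num}
\mu=qe+1,\qquad (q+1)\mu=qQ+1,\qquad q^2\mu=m+q-1,\qquad E=q\mu-1=(q-1)Q+e,
\end{equation}
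as well as $(q-1)r<qQ<m$. For $0\le k\le q^2-1$ put
\[
U_k:=L\bigl(W-(q^2-1-k)D\bigr)=L\bigl((k(q^n+1)-q^3-1)P_\infty\bigr),
\]
and for $k\ge1$ put $d_k:=\dim U_k-\dim U_{k-1}$.

\begin{lemma}\label{lem:dim}
For $1\le k\le q^2-1$ we have $d_k=\sum_{i=0}^q\min\{m,\max\{0,kQ-i\mu\}\}$. For $1\le k\le q$ we have
\[
d_k=\frac{k(k+1)}2\,r\qquad\text{and}\qquad \Delta_k=d_k+k+1 .
\]
\end{lemma}

\begin{proof}
By \cite[Cor.\,3.5]{GOS}, $H(P_\infty)=\langle q^3,qm,q^n+1\rangle$. As noted in the proof of \cite[Cor.\,3.2]{BBDNR}, each element of this semigroup has a unique expression $a(q^n+1)+iqm+jq^3$ with $a\ge0$, $0\le i\le q$ and $0\le j<m$. Thus $d_k$ counts the pairs $(i,j)$ in this range with $iqm+jq^3\le k(q^n+1)-q^3-1$. By \eqref{eq:num}, this inequality reads
\[
q^3(i\mu+j+1-kQ)\le i(q^2-q)+k-1 .
\]
The right-hand side lies in $[0,q^3-1]$, so the condition is $j<kQ-i\mu$. This gives the first formula.

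Now let $k\le q$. In the same way, $\Delta_k$ counts the pairs with $j\le kQ-i\mu$. The number $kQ-i\mu=(k-i)\mu+ke$ lies in $[1,m-1]$ for $i\le k$ and is negative for $i>k$. Summing over $i$ and using $\mu+2e=r$ gives the remaining formulas.
\end{proof}

The $\F_{q^2}$-rational points of $\X_n$ are $P_\infty$ and the $q^3$ zeros of $z$. From now on $P$ denotes any other point, and $b:=y(P)$.

\begin{definition}
The point $P$ is called \emph{special} if $b\in\F_{q^{n-1}}$. We put $\nu:=qQ+1$ if $P$ is special and $\nu:=qQ$ otherwise.
\end{definition}

Since $z(P)\ne0$, we have $b\notin\F_{q^2}$. As $\gcd(n-1,2n)=2$, a special point is never rational. There are $qm(q^{n-1}-q^2)$ special points.

Put $u:=z^m$ and define
\[
S(T):=\sum_{i=0}^{(n-3)/2}T^{(q^{2i}-1)/(q+1)},\qquad S_+(T):=S(T)+T^E .
\]
Adding up $q^2$-power conjugates of the equation $u=y^{q^2}-y$ gives
\begin{equation}\label{eq:tel}
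y^{q^{n-1}}-y=u\,S(u^{q+1}),\qquad y^{q^{n+1}}-y=u\,S_+(u^{q+1}).
\end{equation}
The polynomial $S$ is monic of degree $e$, and $S(0)=1$. It is separable, because $T\,S(T^{q+1})$ has derivative $1$.

We attach to $P$ the nonzero constants
\[
w_0:=u(P)^{q+1},\qquad \lambda:=u(P)^{qQ},\qquad \gamma:=\lambda^q
\]
and the functions
\[
w:=z(P)^{q^n}z,\qquad t:=w-w_0,\qquad Y:=b^{q^{n-1}}-y .
\]
Then $t$ is a local parameter at $P$, and $\lambda\gamma=w_0^{qQ}$. We abbreviate $S(w)$ and $S_+(w)$ to $S$ and $S_+$, and we set
\[
A:=w^\mu S,\qquad f:=\lambda Y-A,\qquad \psi:=\lambda(w^EY-\gamma S),\qquad \Gamma:=Y^q(Y+\gamma)-wS^qS_+ .
\]
The polynomial $A$ is monic of degree $Q$. Since $E+\mu=qQ$, we have
\begin{equation}\label{eq:psi}
\psi=w^Ef+S\,t^{qQ}.
\end{equation}

\begin{lemma}\label{lem:val}
We have $v_P(f)=\nu$, $v_P(f/S)=qQ$, $v_P(\psi)\ge q^2Q$ and $v_P(\Gamma)\ge q^n$.
\end{lemma}

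\begin{proof}
We compute in the local ring at $P$. From $u^{q+1}=z^{q^n+1}$ we get $u^{q+1}\equiv w \pmod{t^{q^n}}$. Since $\gamma=b^{q^{n+1}}-b^{q^{n-1}}$, equation \eqref{eq:tel} gives
\[
Y\equiv uS\pmod{t^{q^2Q}},\qquad Y+\gamma\equiv uS_+\pmod{t^{q^n}} .
\]
Multiplying the $q$-th power of the first congruence by the second shows that $v_P(\Gamma)\ge q^n$. Modulo $t^{q^2Q}$ we have $w^EY\equiv u^{q^2Q}S\equiv\gamma S$, which is the claim on $\psi$. Modulo the same power we have
\[
f\equiv\lambda uS-u^{qQ+1}S=-uS\,(u-u(P))^{qQ}.
\]
The function $u-u(P)$ is a local parameter at $P$, since $m$ is prime to $q$. By \eqref{eq:tel} and the separability of $S$, the valuation $v_P(S)$ is $1$ if $P$ is special and $0$ otherwise. As $qQ+1<q^2Q$, the claims on $f$ follow.
\end{proof}

\begin{lemma}\label{lem:frob}
If $P$ is not rational, then $f(\Phi(P))\neq0$.
\end{lemma}

\begin{proof}
Write $b_i:=b^{q^i}$ and $u_i:=u(P)^{q^i}=b_{i+2}-b_i$. We have $w(\Phi(P))=w_0^{q^n}$ and $A(w_0)=u_{n-2}(b_{n-1}-b_0)$. Therefore
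\begin{align*}
f(\Phi(P))&=u_{n-2}(b_{n-1}-b_{2n})-u_{2n-2}(b_{2n-1}-b_n)\\
&=\bigl(u_0(b_1-b_{n+2})-u_n(b_{n+1}-b_2)\bigr)^{qQ}\\
&=-\bigl(u_0(b_n-b_1)+u_n(b_{n+1}-b_0)\bigr)^{qQ}.
\end{align*}
By \eqref{eq:tel}, the last expression equals $-(w_0R(w_0))^{qQ}$, where
\[
R(T):=S(T)^q+T^{m-1}S_+(T)
\]
has degree $m-1+E=q^{n-1}-1$. Since $w_0=z(P)^{q^n+1}$ and $z$ has degree $q^3$, at most $q^3(q^n+1)(q^{n-1}-1)$ points satisfy $R(w_0)=0$. This is exactly the number of rational points that are not $\F_{q^2}$-rational. Each of these does satisfy $R(w_0)=0$, because for such a point $f(\Phi(P))=f(P)=0$. Hence no other point does.
\end{proof}

To keep track of pole orders, we work in the polynomial ring $\K[w,Y]=\K[w,f]$ in two independent variables. The valuation $v_P$ of a polynomial is that of the function it defines on $\X_n$. Let $\wt$ be the weighted degree given by $\wt w=1$ and $\wt Y=\mu$. Then $\wt f=Q$. Since $qm\le q^3\mu$, a polynomial $F$ has a pole of order at most $q^3\wt F$ at $P_\infty$. So for $1\le k\le q^2-1$,
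\begin{equation}\label{eq:wt}
\wt F<kQ\ \Longrightarrow\ F\in U_k,\qquad\qquad \wt F\le kQ\ \Longrightarrow\ F\in L(kD).
\end{equation}
The polynomials $A$ and $\lambda Y$ agree to order $\nu$ at $P$, but the second has smaller weight. We exploit this as follows.

\begin{definition}
Write $C\in\K[w]$ as $C=\sum_lC_lA^l$ with $C_l\in\K[w]$ and $\deg C_l<Q$. We define $\widetilde C:=\sum_lC_l(\lambda Y)^l$.
\end{definition}

\begin{lemma}\label{lem:lift}
The difference $\widetilde C-C$ is divisible by $f$. If $\deg C\le iQ+j$ with $e-1\le j<Q$, then $\wt\widetilde C\le i\mu+j$. In particular, for $1\le k\le q$,
\[
\deg C<kr\ \Longrightarrow\ \wt\widetilde C<kQ,\qquad\qquad \deg C\le kr\ \Longrightarrow\ \wt\widetilde C\le kQ .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\lambda Y=A+f$. The term of index $i$ in $\widetilde C$ has weight at most $i\mu+j$. The terms of smaller index have weight at most $(i-1)\mu+Q-1=i\mu+e-1$. For the last two claims take $i=k$, with $j=ke-1$ and $j=ke$ respectively.
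\end{proof}

\section{Gaps and non-gaps on the GGS curve}

For $1\le k\le q^2-1$ define
\[
O_k:=\{v_P(F)\mid F\in U_k,\ v_P(F)<q^n\}.
\]
By Lemma~\ref{lem:gaps}, the gaps in block number $q^2-k$ are the numbers $(q^2-1-k)M+1+v$ with $v\in O_k$, and $|O_k|=d_k$. There are no gaps beyond block number $q^2-1$, since $U_0=\{0\}$. To determine $O_k$, it is thus enough to exhibit $d_k$ of its elements.

\begin{proposition}\label{prop:small}
For $1\le k\le q-1$ we have
\[
O_k=\bigcup_{a=0}^{k-1}\,[a\nu,\ a\nu+(k-a)r-1].
\]
\end{proposition}

\begin{proof}
Let $0\le a<k$ and $C=t^i$ with $0\le i<(k-a)r$. By Lemma~\ref{lem:lift} and \eqref{eq:wt}, $f^a\widetilde C\in U_k$. Since $i<(q-1)r<\nu$, we have $v_P(f^a\widetilde C)=a\nu+i$. These $k(k+1)r/2=d_k$ values are distinct and less than $q^n$.
\end{proof}

For $k=q$ the first two of these intervals would overlap, and further functions are needed.

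\begin{lemma}\label{lem:keys}
There are $K_0,K_1,\dots,K_{q-1}\in\K[w,Y]$ and $B_1,\dots,B_{q-1}\in\K[w]$ with the following properties.
\begin{enumerate}
\item $\wt K_a\le q\mu+ae$ for $0\le a\le q-1$.
\item $K_a\equiv\psi+f^aB_a \pmod{f^{a+1}}$ and $\deg B_a=(q-a)Q+e$ for $1\le a\le q-1$.
\item $B_1$ is coprime to $S$, and $v_P(K_0-fB_1/S)\ge2qQ-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a second weighted degree, given by $\Deg w=1$ and $\Deg f=Q$. The top homogeneous component of $\lambda Y=A+f$ is $w^Q+f$. Hence, if $C\in\K[w]$ has leading term $cw^{iQ+j}$ with $0\le j<Q$, then the top component of $\widetilde C$ is $cw^j(w^Q+f)^i$.

Write $S=w^e+S_1$. Then $\deg S_1=(e-q+1)/q^2$, and so the polynomial
\[
C:=A^q-t^{qQ}=w^{q\mu}S_1^q+w_0^{qQ}
\]
has degree at most $q\mu+(q-1)e=(q-1)Q+\mu$. Put $K_0:=(\lambda Y)^q-\widetilde C$. By Lemma~\ref{lem:lift}, $\wt K_0\le q\mu$. The polynomial
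\[
G:=K_0-t^{qQ}=f^q-(\widetilde C-C)
\]
is divisible by $f$, and $\Deg(\widetilde C-C)<qQ$.

We now construct $K_a$ for $1\le a\le q-1$ such that (1) holds and $F_a:=K_a-\psi$ has the following three properties. It is divisible by $f^a$, it satisfies $\Deg F_a\le qQ+e$, and its component of degree $qQ+e$ is congruent to
\begin{equation}\label{eq:top}
-w^Ef^a(w^Q+f)^{1-a}
\end{equation}
modulo $f^q$ in $\K(w)[[f]]$. Once this is known for some $a$, let $B_a\in\K[w]$ be the coefficient of $f^a$ in $F_a$. By \eqref{eq:top}, $B_a$ has leading term $-w^{(q-a)Q+e}$, which gives (2).

Take $K_1:=SK_0$. By \eqref{eq:psi} we have $F_1=-w^Ef+SG$, and the three properties follow because $E+Q=qQ+e$. For $a\le q-2$ put $K_{a+1}:=K_a-f^a\widetilde{B_a}$. By Lemma~\ref{lem:lift}, $F_{a+1}$ is divisible by $f^{a+1}$ and
\[
\wt\bigl(f^a\widetilde{B_a}\bigr)\le aQ+(q-a)\mu+e=q\mu+(a+1)e .
\]
The top component of $f^a\widetilde{B_a}$ has degree $qQ+e$ and equals
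\[
-w^ef^a(w^Q+f)^{q-a}\equiv-w^{E+Q}f^a(w^Q+f)^{-a}\pmod{f^q}.
\]
Subtracting it from \eqref{eq:top} gives \eqref{eq:top} with $a+1$ in place of $a$. This completes the construction.

Finally, let $G_1\in\K[w]$ be the coefficient of $f$ in $G$. Then $B_1=-w^E+SG_1$ is coprime to $S$, since $S(0)=1$. Moreover,
\[
K_0-fB_1/S=\psi/S+(G-fG_1).
\]
By Lemma~\ref{lem:val}, the two terms on the right have valuations at least $q^2Q-1$ and $2\nu$. This proves (3).
\end{proof}

\begin{proposition}\label{prop:q}
We have
\[
O_q=[0,\ 2qQ-2]\ \cup\ \bigcup_{a=2}^{q-1}\,[a\nu,\ a\nu+(q-a)r+e-1].
\]
\end{proposition}

\begin{proof}
The powers $t^i$ with $0\le i<qQ$ lie in $U_q$, so $[0,qQ-1]\subseteq O_q$.

Next let $0\le i\le qQ-2$. Since $B_1$ has degree $E$ and is coprime to $S$, we can write $t^i=SC+B_1C'$ with $\deg C<E$. Then $\deg C'\le qQ-2-E=qe-1$. As $E\le(q-1)r$, the polynomial $f\widetilde C+K_0C'$ has weight less than $qQ$. By Lemma~\ref{lem:keys}(3), it differs from $(f/S)\,t^i$ by a function of valuation at least $2qQ-1$. Its valuation is therefore $qQ+i$.

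Now let $2\le a\le q-1$ and $0\le i<(q-a)r+e$. Division with remainder gives $t^i=C+B_aC'$ with
\[
\deg C<(q-a)Q+e\le(q-a)r,\qquad \deg C'<(q-a)e .
\]
Hence $f^a\widetilde C+K_aC'$ has weight less than $qQ$. By Lemma~\ref{lem:keys}(2), it differs from $f^at^i$ by a function of valuation at least $\min\{(a+1)\nu,\,q^2Q\}$. We have $i<(q-1)r<\nu$ and
\[
a\nu+i<(q-1)(qQ+1)+r+e\le q^2Q,
\]
where the last inequality amounts to $2e\le(q-1)(Q-1)$. So the valuation is $a\nu+i$.

The intervals in the statement are disjoint. Since $2qQ-1=(2q-1)r-(q-2)e$, together they contain $q(q+1)r/2=d_q$ integers.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge5$ be odd and let $P$ be a point of $\X_n$ that is not $\F_{q^2}$-rational.
\begin{enumerate}
\item For $1\le j\le q-1$, the non-gaps at $P$ in $[(j-1)M+1,\,jM]$ are the numbers
\[
jM-a\nu-i\qquad\text{with } 0\le a\le j-1+\varepsilon \text{ and } 0\le i\le(j-a)r .
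\]
\item The gaps at $P$ larger than $(q^2-q-1)M$ are the numbers
\[
(q^2-1-k)M+1+v\qquad\text{with } 1\le k\le q \text{ and } v\in O_k ,
\]
where $O_k$ is given by Propositions~\ref{prop:small} and~\ref{prop:q}.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the first part remains to be shown. For $0\le a\le j$ and $C=t^i$ with $0\le i\le(j-a)r$, the function $f^a\widetilde C$ lies in $L(jD)$ by Lemma~\ref{lem:lift} and \eqref{eq:wt}. Since $i<\nu$, its valuation is $a\nu+i$. These valuations are distinct and less than $q^n$, and there are $j(j+1)r/2+j+1=\Delta_j$ of them. The largest one belongs to $f^j$. The claim now follows from Lemmas~\ref{lem:nongaps} and~\ref{lem:frob}.
\end{proof}

\begin{remark}
Many gaps in the middle blocks are explicit as well. For every $k$, the functions $f^at^i$ with $0\le a<k$ and $0\le i<Q\min\{k-a,q\}$ lie in $U_k$. They give at least $Q(kq-q(q-1)/2)$ elements of $O_k$. Summing over $k$ and using $2g(\X_n)<(q^2-1)q^n$, we obtain more than $(1-1/q)\,g(\X_n)$ gaps at every point $P$ under consideration.
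\end{remark}

\section{Weierstrass semigroups and Weierstrass points}

We now collect the consequences of Theorem~\ref{thm:main}. Its cases $j=1$ and $k=1$ give the multiplicity and the conductor.

\begin{corollary}
Let $n\ge5$ be odd and let $P$ be a point of $\X_n$ that is not $\F_{q^2}$-rational. The smallest positive element of $H(P)$ is $q^n-q^{n-2}+1$ if $P$ is rational and $q^n-r$ otherwise. The largest gap is $(q^2-2)(q^n+\varepsilon)+r$.
\end{corollary}

For $q=2$ there are only three blocks, and all of them have been determined. Together with the results of \cite{GOS,BMZ} on the nine $\F_4$-rational points, the next theorem gives the semigroup at every point.

\begin{theorem}\label{thm:two}
Let $q=2$, let $n\ge5$ be odd, and put $r=(2^{n-1}-1)/3$. Let $P$ be a point of $\X_n$ that is not $\F_4$-rational. If $P$ is $\F_{2^{2n}}$-rational, then with $M=2^n+1$,
\[
H(P)=\{0,\ M-2^{n-2}\}\cup[M-r,\ M]\cup[M+2^{n-1},\ 2M]\cup[2M+r+1,\ \infty).
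\]
Otherwise, with $M=2^n$,
\[
H(P)=\{0\}\cup[M-r,\ M]\cup[M+2^{n-1},\ 2M]\cup[2M+r+1,\ \infty).
\]
\end{theorem}

\begin{proof}
Here $Q+e=(2^{n-1}-1)/3$. The first block is given by Theorem~\ref{thm:main}(1), since $\nu=2^{n-2}$ for rational $P$. The second and third blocks are given by $O_2=[0,2^{n-1}-2]$ and $O_1=[0,r-1]$, whether or not $P$ is special.
\end{proof}

\begin{example}
For $q=2$ and $n=5$ the curve has genus $46$. The semigroup at the $3960$ points that are rational over $\F_{1024}$ but not over $\F_4$ is
\[
\{0,25\}\cup[28,33]\cup[49,66]\cup[72,\infty).
\]
At every non-rational point it is $\{0\}\cup[27,32]\cup[48,64]\cup[70,\infty)$.
\end{example}

\begin{theorem}\label{thm:wp}
Let $n\ge5$ be odd. Every $\F_{q^{2n}}$-rational point of $\X_n$ is a Weierstrass point. If $q=2$, there are no others. If $q\ge3$, the $qm(q^{n-1}-q^2)$ special points are non-rational Weierstrass points.
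\end{theorem}

\begin{proof}
The number $q^n+1$ is a non-gap at every rational point, by the fundamental equation. At a non-rational point it is a gap, because $0\in O_{q^2-2}$. Hence all rational points are Weierstrass points. For $q=2$, all non-rational points have the same semigroup by Theorem~\ref{thm:two}.

For $q\ge3$, Proposition~\ref{prop:small} gives $O_2=[0,2r-1]\cup[\nu,\nu+r-1]$, with $2r<qQ$. So at a non-rational point $P$, the number $(q^2-3)q^n+qQ+1$ is a gap if and only if $P$ is not special. Since there are finitely many special points, they are Weierstrass points.
\end{proof}

In the blocks treated so far, the gaps depend only on whether $P$ is rational, special or neither. We finish by showing that this can fail in the middle blocks.

\begin{proposition}\label{prop:sporadic}
Let $q=3$ and $n=5$, and let $\iota\in\F_9$ satisfy $\iota^2=-1$. Suppose that $P$ is neither $\F_9$-rational nor special, and put $\zeta:=(w_0-\iota)/(w_0+\iota)$, where $w_0=z(P)^{244}$. Then $O_4=[0,101]$ if and only if $\zeta^{11}\neq1$. The points with $\zeta^{11}=1$ are Weierstrass points that are neither rational nor special, and there are $10\cdot244\cdot27$ of them.
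\end{proposition}

\begin{proof}
Here $Q=9$, $\mu=7$, $E=20$, $\nu=27$, $S=1+w^2$ and $S_+=1+w^2S^9$. Both $w$ and $S$ are units at $P$, and $d_4=102$ by Lemma~\ref{lem:dim}.

We first construct one more function. Put
\[
\eta:=Y-\gamma(S+S^2),\qquad \rho:=\gamma(1+S+S^2),\qquad J:=f^3-\gamma^3\psi/\lambda ,
\]
so that $\eta+\rho=Y+\gamma$. Since $f^3=\gamma Y^3-w^{21}S^3$, the polynomial
\[
J\eta^2-\gamma(\eta-\rho)\Gamma=\gamma\rho^2Y^3+(J-\gamma Y^3)\eta^2+\gamma wS^3S_+(\eta-\rho)
\]
has degree at most $3$ in $Y$. It has weight at most $41$. Modulo $S^3$ we have
\[
w^{20}\equiv1-S,\qquad J-\gamma Y^3\equiv-\gamma^3(1-S)\eta,\qquad \eta^3\equiv Y^3,\qquad \rho^2\equiv\gamma^2(1-S).
\]
So the polynomial equals $S^3\Lambda$ for some $\Lambda\in\K[w,Y]$ with $\wt\Lambda\le35$.

Put $\varphi:=f^3/(wS^3)$ and $\tau:=\gamma^3(Y+\gamma)+wS^3$. The identity $(Y+\gamma)f^3=\gamma\Gamma-wS^3\psi/\lambda$ shows that, modulo $\Gamma$ and after inverting $wS$,
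\begin{equation}\label{eq:four}
f^3=\varphi\,wS^3,\quad \psi\equiv-\lambda\varphi\,(Y+\gamma),\quad Y\psi\equiv-\lambda\varphi\,Y(Y+\gamma),\quad \Lambda\equiv\varphi\,\tau\eta^2/S^3 .
\end{equation}
Substituting $Y=A/\lambda$ in $\Gamma$ gives a polynomial of degree $36$, so $\varphi$ is invertible in $\K(w)[Y]/(\Gamma)$. The four cofactors of $\varphi$ in \eqref{eq:four} have degrees $0,1,2,3$ in $Y$. Hence $f^3,\psi,Y\psi,\Lambda$ are linearly independent over $\K(w)$.

Let $\mathcal M:=\bigoplus_{i=0}^3\K[w]Y^i$, and let $\mathcal N$ be the submodule of elements of valuation at least $81$. Then $\mathcal M/\mathcal N\cong\K[w]/(t^{81})$. Our four polynomials lie in $\mathcal N$ and have weights at most $27,27,34,35$. The determinant of their coefficient matrix is nonzero and divisible by $t^{81}$, and its degree is at most
\[
(27+27+34+35)-(0+7+14+21)=81 .
\]
They therefore form a basis of $\mathcal N$, and their homogeneous components of weights $27,27,34,35$ are linearly independent over $\K[w]$. Consequently, the elements of $\mathcal N$ of weight at most $35$ are the combinations
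\[
C_1f^3+C_2\psi+C_3Y\psi+c\Lambda,\qquad \deg C_1,\deg C_2\le8,\quad \deg C_3\le1,\quad c\in\K .
\]
They form a space of dimension $21$. The elements of $\mathcal M$ of weight at most $35$ define functions in $U_4$ and form a space of dimension $102$. Hence $[0,80]\subseteq O_4$.

To find the valuations in the $21$-dimensional space, divide by $\varphi$, which has valuation $81$, and replace $Y$ by $A/\lambda$ in the cofactors in \eqref{eq:four}. This introduces errors of valuation at least $27$. The first three generators contribute the multiples of $wS^3$ by polynomials of degree at most $8$ and the multiples of $A+\lambda\gamma$ by polynomials of degree at most $10$. Since $wS^3$ and $A+\lambda\gamma$ are coprime of degrees $7$ and $9$, together they give all polynomials of degree at most $19$. The last generator contributes a nonzero constant times $B/S$, where
\[
B:=\bigl(\gamma^3(A/\lambda+\gamma)+wS^3\bigr)\bigl(w^7-w_0^{27}(1+S)\bigr)^2 .
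\]
The polynomial $B$ has degree $23$ and no term in $w^{22}$. So the polynomial part of $B/S$ has degree $21$ and no term in $w^{20}$. In characteristic $3$ it therefore contributes nothing to the coefficients of $t^{20}$ and $t^{22}$. Moreover $B(\pm\iota)=\gamma^4(w_0\mp\iota)^{54}$, because $\iota^7=\iota^{27}$. By partial fractions, for $j\in\{20,22\}$ the coefficient of $t^j$ in $B/S$ is
\[
\frac{\gamma^4}{2\iota}\Bigl((w_0-\iota)^{53-j}-(w_0+\iota)^{53-j}\Bigr).
\]
For $j=20$ this vanishes exactly when $\zeta^{11}=1$. In that case it does not vanish for $j=22$, since $\zeta\ne1$. As $|O_4|=102$, we conclude that $O_4=[0,101]$ if $\zeta^{11}\ne1$. If $\zeta^{11}=1$, then $O_4$ consists of $[0,100]$ and one of $102$, $103$.

Each of the ten primitive eleventh roots of unity $\zeta$ lies in $\F_{3^5}$. It corresponds to $w_0=\iota(1+\zeta)/(1-\zeta)$, which is different from $0$ and $\pm\iota$ and does not lie in $\F_{3^5}$. The $244\cdot27$ points with this value of $w_0$ are thus not special. They are not rational either, because a rational point has $w_0\in\F_{3^5}$. Their gaps differ from those of all but finitely many points, so they are Weierstrass points.
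\end{proof}

\end{document}
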